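# Exact Bayes for probit regression at every sample size

Claude

*Autonomous unpublished manuscript*

**Summary.** Under a Gaussian prior, the coefficients of a probit regression on $n$ units have a unified skew-normal posterior of latent dimension $n$. Exact inference based on this fact has been limited to moderate $n$, because it requires draws from an $n$-variate truncated normal. This article first proves that the conjugacy result is sharp: the latent dimension cannot be lowered, and no other link shares it. It then shows that the limit on $n$ can nevertheless be removed. Independent draws from the exact posterior can be generated in expected polynomial time for every design, response vector and Gaussian prior. One procedure matches, up to a logarithm, the known mixing bound for the Gibbs sampler. A second has a polynomial cost per draw that depends only on the dimensions of the problem. Polynomial-time exact sampling extends to all unified skew-normal distributions, to Gaussian and uniform laws on polyhedra, and to binary regression with any log-concave link, including the logit.

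## 1. Introduction

Consider independent binary responses with $\mathrm{pr}(y_i=1\mid\beta)=\Phi(x_i^{\top}\beta)$, $i=1,\ldots,n$, and the prior $\beta\sim N_p(\xi,\Omega)$. Durante (2019, Theorem 1) proved that the posterior is a unified skew-normal (Arellano-Valle & Azzalini, 2006) of latent dimension $n$, and derived an independent sampler from this representation. The result has since been extended to multinomial probit and tobit models (Fasano & Durante, 2022; Anceschi et al., 2023). Larger conjugate families accommodate other links and skew-elliptical errors (Onorati & Liseo, 2022; Karling et al., 2024).

In these representations, exact sampling involves a truncated distribution whose dimension grows with $n$. The standard tool is the accept-reject method of Botev (2017), which Durante (2019) recommends for up to a few hundred units. Coupling from the past (Propp & Wilson, 1996) has also been applied to truncated normals (Philippe & Robert, 2003; Beskos & Roberts, 2005; Fernández et al., 2007), with efficiency relying on low dimension, special covariance matrices or small boxes. None of these methods comes with a polynomial bound for general designs. Göbel et al. (2024) turn rapidly mixing chains on finite spaces into efficient exact samplers, and note that continuous distributions need new ideas.

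Polynomial bounds are available when a sampling error is tolerated. They cover log-concave laws (Lovász & Vempala, 2007; Chen et al., 2026), polytopes (Gu et al., 2026), and the Gibbs sampler of Albert & Chib (1993) (Qin & Hobert, 2022; Ascolani & Zanella, 2026). These bounds diverge as the error tends to zero.

This article strengthens Durante's theorem in two directions. Theorem 1 determines the minimal latent dimension of the posterior and gives a converse, so the computational barrier cannot be avoided by reparameterization. Theorem 2, the main result, shows that exact independent sampling is still possible in polynomial time for all $n$ and $p$. To the best of my knowledge, it is the first such guarantee for a general probit posterior. Its extensions appear likewise to be the first for truncated normals, polytopes and logit posteriors. All proofs are in Appendix A.

## 2. Exact posterior inference in probit regression

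### 2.1. The unified skew-normal posterior

Let $\phi_p(\cdot;\Omega)$ and $\Phi_m(\cdot;\Sigma)$ denote centred Gaussian densities and distribution functions. Write $\Omega=\omega\bar\Omega\omega$, with $\omega$ diagonal and $\bar\Omega$ a correlation matrix. The $\mathrm{SUN}_{p,m}(\xi,\Omega,\Delta,\gamma,\Gamma)$ density is proportional to
$$
\phi_p(\beta-\xi;\Omega)\,\Phi_m\{\gamma+\Delta^{\top}\bar\Omega^{-1}\omega^{-1}(\beta-\xi);\ \Gamma-\Delta^{\top}\bar\Omega^{-1}\Delta\},\tag{1}
$$
where $\Gamma$ is a correlation matrix and both covariance matrices in (1) are positive definite. The integer $m$ is the latent dimension, and $m=0$ gives the Gaussian. A variable with density (1) is distributed as
$$
\xi+\omega(V_0+\Delta\Gamma^{-1}V_1),\tag{2}
$$
where $V_0\sim N_p(0,\bar\Omega-\Delta\Gamma^{-1}\Delta^{\top})$ and, independently, $V_1$ is $N_m(0,\Gamma)$ conditioned on $V_1+\gamma>0$ (Arellano-Valle & Azzalini, 2006).

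Let $X$ be the design matrix and let $D=\mathrm{diag}(2y_i-1)X$ have rows $d_i^{\top}$. The probit posterior is
$$
\pi(\beta\mid y,X)\propto\phi_p(\beta-\xi;\Omega)\,\Phi_n(D\beta;I_n).\tag{3}
$$
Durante (2019) identifies (3) as a $\mathrm{SUN}_{p,n}$ density. With $\Sigma=I_n+D\Omega D^{\top}$, representation (2) amounts to drawing
$$
z\sim N_n(D\xi,\Sigma)\text{ given }z>0,\qquad
(\beta\mid z)\sim N_p\{\xi+\Omega D^{\top}\Sigma^{-1}(z-D\xi),\ \Omega-\Omega D^{\top}\Sigma^{-1}D\Omega\}.\tag{4}
$$

### 2.2. Sharpness of the conjugacy result

The parameters in (1) are not identifiable (Wang et al., 2023), so one might hope to rewrite (3) with fewer latent variables, especially when $p$ is small. The following lemma provides an invariant of the density that rules this out.

**Lemma 1.** *Let $h(t)=e^{q(t)}\Phi_m(c+tb;\Sigma)$, where $q$ is a real polynomial of degree at most two and $\Sigma$ is positive definite. Let $k$ be the number of nonzero entries of $\Sigma^{-1}b$. Then $h$ extends to an entire function, and $|h(\mathrm i s)|\sim Cs^{-k}e^{\alpha s^2}$ as $s\to+\infty$, for some $C>0$ and real $\alpha$.*

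**Theorem 1.** *Let the prior be Gaussian, and let $n_0$ be the number of nonzero rows of $X$.*

*(a) The probit posterior is a $\mathrm{SUN}_{p,n_0}$. It is not a $\mathrm{SUN}_{p,m}$, with any parameters, for any $m<n_0$.*

*(b) Let $n=p=1$ and $\mathrm{pr}(y=1\mid\beta)=F(\beta)$, with $F:\mathbb R\to(0,1)$ continuous and nonconstant. The posteriors given $y=0$ and $y=1$ are both $\mathrm{SUN}_{1,1}$ if and only if $F(t)=\Phi(a+bt)$ for some $a$ and some $b\ne0$.*

*(c) If $n_0\ge1$, the posterior under the logit link is not a $\mathrm{SUN}_{p,m}$ for any $m$.*

The restriction on the latent dimension in (b) is necessary, since skew-normal links give unified skew-normal posteriors with more latent variables (Anceschi et al., 2023).

### 2.3. Independent sampling in polynomial time

Costs are counted in the usual real-number model for exact simulation (Devroye, 1986). Arithmetic operations, comparisons, integer parts, square roots, evaluations of $\exp$, $\log$, $\Phi$ and $\Phi^{-1}$, and uniform variates each cost one unit. Norms are Euclidean or spectral, and implied constants are universal unless otherwise stated.

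**Theorem 2.** *Let $X$, $y$, $\xi$ and the positive definite matrix $\Omega$ be arbitrary. Let $L$ be a known upper bound on $\|X\Omega X^{\top}\|$, and set $\chi=(n+p)(2+L)(1+\|X\xi\|)$. Independent draws having exactly the distribution (3) can be generated in either of the following ways:*

*(a) with a set-up cost of $O(np^2+p^3)$ and an expected cost per draw of*
$$O\{np(1+L)\log\chi+p^2\};$$

*(b) with a set-up cost of $O(n^4\log\chi+p^3)$ and an expected cost per draw of*
$$O\{n^6\log^2(2n)+np+p^2\}.$$

In (b), the values of the data and hyperparameters affect only the set-up cost, and only through a logarithm.

Let us begin with (a), on which (b) is built. After standardizing the prior, (3) takes the form
$$
\pi(\theta)\propto e^{-\|\theta\|^2/2}\Lambda(\theta),\qquad \Lambda(\theta)=\prod_{i=1}^m\Phi(c_i+b_i^{\top}\theta),\qquad\theta\in\mathbb R^d,\tag{5}
$$
where the matrix $B$ with rows $b_i^{\top}$ satisfies $\|B\|^2\le L$. Take a Cholesky factorization $I_d+B^{\top}B=R^{\top}R$ and define
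$$
C=BR^{-1},\qquad \rho=\frac{L}{1+L},\qquad \psi(\theta)=e^{-\|\theta\|^2/4}\Lambda(\theta),\qquad h(\mu,u)=\mu-\Phi^{-1}\{u\Phi(\mu)\},
$$
$$
K=2d+8m(1+L)+4\|c\|^2,\qquad T=\Big\lceil(1+L)\log\big[2d\{(1+L)K\}^{1/2}\big]\Big\rceil .
$$
The function $h$ acts entrywise on vectors.

**Algorithm 1.** A *block* consists of the following independent variables:

- $\theta^*\sim N_d(0,2I_d)$ and $U_0$ uniform on $(0,1)$;
- $U_1,\ldots,U_T$ uniform on $(0,1)^m$ and $\varepsilon_1,\ldots,\varepsilon_{T-1}\sim N_d(0,I_d)$;
- for $j=1,\ldots,d$, a uniform $Y_j$ on $(0,1)$ and $W_j>0$ with $W_j^2$ chi-squared on three degrees of freedom.

A block maps any input $\theta$ to an output as follows.

1. Replace $\theta$ by $\theta^*$ if $U_0\psi(\theta)\le\psi(\theta^*)$. Set $v_0=R\theta$.
2. For $t=1,\ldots,T$, set $\mu_t=C^{\top}\{h(c+Cv_{t-1},U_t)-c\}$ and, if $t<T$, set $v_t=\mu_t+\varepsilon_t$.
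3. Set $v_{Tj}=2W_j\{\lfloor\mu_{Tj}/(2W_j)+Y_j\rfloor-Y_j+1/2\}$ for each $j$, and output $R^{-1}v_T$.

Let $\mu^\circ$ be the value of $\mu_T$ when step 2 is run from $v_0=0$, and let $r=\rho^T\{-4(1+L)\log\psi(\theta^*)\}^{1/2}$. The block is *certified* if
$$
\lfloor(\mu_j^\circ-r)/(2W_j)+Y_j\rfloor=\lfloor(\mu_j^\circ+r)/(2W_j)+Y_j\rfloor\qquad(j=1,\ldots,d).\tag{6}
$$
Starting from any point, apply independent blocks in succession. For every certified block except the first, report its *input*.

**Proposition 1.** *Each block is certified with probability at least $1/2$, and the values reported by Algorithm 1 are independent with density (5).*

Each ingredient has a precedent. Step 2 iterates the sampler of Albert & Chib (1993), which Qin & Hobert (2022) analysed as a contracting random map. Step 1 is the device of Murdoch (2000) for unbounded spaces, step 3 is the multishift coupler of Wilson (2000b), and the reporting rule is the read-once scheme of Wilson (2000a). Together they allow coalescence from all of $\mathbb R^d$ to be certified from a single trajectory, without any monotonicity of the chain.

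### 2.4. Removing the dependence on the design and the prior

Algorithm 1 is slow when $L$ is large, as happens under diffuse priors. To remove this dependence, let us consider the general kernel
$$
f(x)=e^{-q(x)}\,1(x\in P),\qquad P=\{x\in\mathbb R^d:s_i(x)>0,\ i=1,\ldots,m\},\tag{7}
$$
where $m\ge1$, the $s_i$ are affine, $q$ is a convex polynomial of degree at most two, and $0<\int f<\infty$. The law of $z$ in (4) is of this form. The aim is to reduce (7) to a probit posterior whose $L$ is bounded in terms of $N=m+d+1$ alone.

Call $x_c\in P$ a *centre* if
$$
\nabla q(x_c)=\sum_{i=1}^m w_i\,\nabla s_i/s_i(x_c)\qquad\text{for some }w\in[1/2,1]^m.
$$
This is a familiar condition from interior-point optimization, and Lemma 2 follows from standard path-following arguments. Suppose that a point $x_0$ and a number $J\ge1$ are given such that, for some $r_0,r_1>0$,
$$
\{x:\|x-x_0\|<r_0\}\subset P,\qquad q(x)\ge q(x_0)+\|x-x_0\|/r_1-J\quad(x\in P).\tag{8}
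$$
Such constants always exist, since integrable log-concave functions decay exponentially.

**Lemma 2.** *Under (8), a centre and its weights can be computed in $O[m\log\{mJ(2+r_1/r_0)\}]$ Newton steps, each of cost $O(N^3)$.*

Translate the centre to the origin, divide each $s_i$ by $s_i(0)$, and subtract $q(0)$ from $q$. Then, for an $m\times d$ matrix $A$ and a positive semidefinite $Q$,
$$
P=\{x:u(x)>0\},\qquad u(x)=1_m+Ax,\qquad q(x)=x^{\top}Qx/2+w^{\top}Ax.\tag{9}
$$
Put $S(x)=m+w^{\top}Ax$, $\lambda(x)=\{1-S(x)/N^2\}^{-1}$ and $\tau=\{2\log(2m)\}^{1/2}$. Define
$$
f_1(x)=(1-m/N^2)\,\lambda(x)^{d+1}f\{\lambda(x)x\}\quad\text{if }S(x)<N^2,\qquad f_1(x)=0\quad\text{otherwise},
$$
$$
g(x)=\exp\Big\{-q(x)-\frac{\|Ax\|^2}{8N^2}\Big\}\prod_{i=1}^m\Phi\{\tau+N\tau u_i(x)\}\qquad(x\in\mathbb R^d).
$$

**Proposition 2.** *Under (9):*

*(a) if $x$ has density proportional to $f_1$, then $\lambda(x)x$ has density proportional to $f$;*

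*(b) $f_1\le4g$ everywhere, and $\int g\le e^2\int f_1$;*

*(c) an explicit affine change of variables puts $g$ in the form (5), with $L=8N^4\log(2m)$ and $\|c\|=O(N^4)$.*

Softening constraints and correcting by rejection is a classical idea in volume computation (Applegate & Kannan, 1991). The difficulty here is that Algorithm 1 needs Gaussian tails, whereas $f$ may have only exponential ones, and then no multiple of $g$ dominates $f$. The projective map $x\mapsto\lambda(x)x$ stretches the tails of the proposal enough to restore domination.

**Algorithm 2.** Compute a centre once and pass to the coordinates (9). Then repeat the following steps.

1. Draw $x$ from the density proportional to $g$ by Algorithm 1.
2. With probability $f_1(x)/\{4g(x)\}$, report $\lambda(x)x$ in the original coordinates.

**Theorem 3.** *Algorithm 2 reports independent draws from the density proportional to (7), and accepts each proposal with probability at least $1/30$. Under (8), its set-up cost is $O[N^3m\log\{mJ(2+r_1/r_0)\}]$. Its expected cost per draw is $O(mdN^4\log^2N)$, whatever $q$ and $P$ are.*

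The case $q=0$ gives exact uniform sampling from a bounded polytope. Here (8) holds with $J=1$ and with $r_0$ and $r_1$ the radii of inner and outer balls about $x_0$.

### 2.5. Wider classes of priors and links

**Corollary 1.** *Let $m\ge1$ and let $\lambda_0>0$ be a known lower bound on the eigenvalues of $\Gamma$. Exact independent draws from any $\mathrm{SUN}_{p,m}(\xi,\Omega,\Delta,\gamma,\Gamma)$ can be generated at an expected cost of $O\{m^6\log^2(2m)+mp+p^2\}$ each, after a set-up cost of $O[m^4\log\{2m(1+\|\gamma\|)/\lambda_0\}+p^3]$.*

Corollary 1 covers probit regression under unified skew-normal priors (Durante, 2019, Corollary 4), as well as the unified skew-normal posteriors in Anceschi et al. (2023).

By Theorem 1(c), the logit posterior lies outside this family, but it can still be sampled exactly. Let $\mathrm{pr}(y_i=1\mid\beta)=F(x_i^{\top}\beta)$, where $F$ is a differentiable, strictly increasing distribution function on $\mathbb R$ with $F$ and $1-F$ log-concave. The logit and complementary log-log links qualify. Count evaluations of $F$, $F'$ and $F^{-1}$ as unit operations. Put $\ell_i=-\log F$ if $y_i=1$ and $\ell_i=-\log(1-F)$ if $y_i=0$. With $L$ as in Theorem 2, define
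$$
\bar\ell_i=\max_{|t|\le1}\ell_i(x_i^{\top}\xi+t),\qquad H=\sum_{i=1}^n\bar\ell_i+p\log\big[3\{p(1+L)\}^{1/2}\big].
$$

**Corollary 2.** *For every such link and every prior $N_p(\xi,\Omega)$, exact independent posterior draws can be generated with set-up cost and expected cost per draw bounded by a universal polynomial in $n$, $p$ and $H$. In particular, for a fixed link and $\xi=0$, both costs are polynomial in $n$, $p$ and $\log(2+L)$.*

## 3. Cost under common designs

Ascolani & Zanella (2026, Theorem 1) show that the Gibbs sampler reaches Kullback–Leibler error $\epsilon$ within $(2+L)\log(\mathrm{KL}_0/\epsilon)$ sweeps, where $\mathrm{KL}_0$ is the initial divergence. Algorithm 1 uses $O\{(1+L)\log\chi\}$ sweeps on average for a draw that has no error and is independent of the other draws.

Under a $g$-prior, $\Omega=g(X^{\top}X)^{-1}$, one can take $L=g$. For fixed $g$, the cost per draw is then $O(np\log\chi)$, within a logarithmic factor of one dense likelihood evaluation. With covariates bounded by one and $\Omega=\sigma^2I_p$, one can take $L=\sigma^2np$. As $\sigma\to\infty$, the bound per draw in Theorem 2(b) does not change, and the set-up bound grows only as $\log\sigma$. Neither bound depends on $y$, so imbalanced and separated data are covered.

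These comparisons concern proved operation counts, and no numerical experiments are reported. For small $n$, the sampler of Durante (2019) may well remain faster.

## 4. Final considerations and open questions

The probit posterior needs one latent variable for each informative observation, yet it can be sampled exactly in polynomial time for all data and all Gaussian priors. The method also applies to links for which unified skew-normal conjugacy fails.

Some questions remain. The exponent in Theorem 3 is not claimed to be optimal, and it is larger than that of the best approximate samplers. The proofs use the quadratic and polyhedral structure of (7), so they do not cover an arbitrary log-concave prior given by an evaluation oracle. Finally, the algorithms avoid the normalizing constant of (3) and do not evaluate it.

## Appendix A

**Proof of Lemma 1.** Put $\eta=\Sigma^{-1}b$. Expanding the exponent in $\Phi_m(c+tb;\Sigma)=\int_{z>0}\phi_m(z-c-tb;\Sigma)\,dz$ gives
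$$
h(t)=e^{\tilde q(t)}\int_{z>0}e^{t\eta^{\top}z}\phi_m(z-c;\Sigma)\,dz,
$$
where $\tilde q$ is a real polynomial of degree at most two. The right-hand side is entire, and $|e^{\tilde q(\mathrm is)}|=e^{\tilde q(0)+\alpha s^2}$ for a real $\alpha$. This settles the case $k=0$.

Otherwise, relabel so that $\eta_1,\ldots,\eta_k$ are the nonzero entries. Integrating $\phi_m(z-c;\Sigma)$ over positive values of the remaining coordinates gives a strictly positive Schwartz function $\varphi(z_1,\ldots,z_k)$. At $t=\mathrm is$, one integration by parts in each of $z_1,\ldots,z_k$ turns the integral into
$$
\prod_{j=1}^k(-\mathrm is\eta_j)^{-1}\,\{\varphi(0)+E(s)\}.
$$
Here $E(s)$ is a finite sum of Fourier integrals of derivatives of $\varphi$ over the positive-dimensional faces of the orthant. Their frequencies diverge with $s$, so $E(s)\to0$ by the Riemann–Lebesgue lemma. Since $\varphi(0)>0$, the claim follows. ∎

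**Proof of Theorem 1.** (a) Zero rows contribute constant factors to (3), so the posterior is a $\mathrm{SUN}_{p,n_0}$. Choose $v$ with $d_i^{\top}v\ne0$ for every nonzero $d_i$, and restrict the density to the line $\beta=tv$. By (3), Lemma 1 applies with $k=n_0$. If the density also has the form (1), the lemma applies with some $k\le m$. The entire extension is unique, and its asymptotic behaviour determines $k$. Hence $m\ge n_0$.

(b) Sufficiency follows by applying (3) to the Gaussian parameter $a+b\beta$. Conversely, dividing the two posteriors by the prior shows that $F$ and $1-F$ each have the form $G(t)=e^{q(t)}\Phi(a+bt)$, with $q$ of degree at most two.

Suppose that such a $G$ is bounded, nonconstant, and does not tend to zero at $+\infty$. If $b<0$, the Gaussian tail expansion gives $G(t)\sim t^{-1}e^{\tilde q(t)}$ for a polynomial $\tilde q$, so $G$ tends to zero or infinity, a contradiction. Thus $b\ge0$, and $\Phi(a+bt)$ has a positive limit. This forces $q$ to be constant, and then $b>0$.

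At least one of $F$ and $1-F$ does not tend to zero at $+\infty$. Call it $G$, so that $G(t)=c\,\Phi(a+bt)$ with $b>0$. Then $1-G\to1$ at $-\infty$, and the reflected argument gives $1-G(t)=c'\Phi(a'+b't)$ with $b'<0$. Letting $t\to+\infty$ yields $c=1$. Hence $F(t)=\Phi\{\pm(a+bt)\}$.

(c) If the logit posterior had the form (1), its restriction $h(t)$ to the line used in (a) would be entire. The identity $h(t)\prod_i\{1+\exp(-td_i^{\top}v)\}\propto\phi_p(tv-\xi;\Omega)$ would then hold for all complex $t$. The left-hand side has complex zeros and the right-hand side has none, a contradiction. ∎

**Proof of Proposition 1.** *Invariance.* Step 1 is an independence Metropolis–Hastings step for (5), because $\psi$ is proportional to the ratio of $\pi$ to the $N_d(0,2I_d)$ density.

Next, (5) is the marginal of the density proportional to
$$\exp\{-\|\theta\|^2/2-\|z-c-B\theta\|^2/2\}\,1(z>0).$$
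In terms of $v=R\theta$, the conditional law of $z$ is $N_m(c+Cv,I_m)$ restricted to $z>0$, which is the law of $h(c+Cv,U_t)$. The conditional law of $v$ is $N_d\{C^{\top}(z-c),I_d\}$. Thus the first $T-1$ iterations of step 2 are Gibbs sweeps.

In step 3, given $\mu_T$ and the $W_j$, the differences $v_{Tj}-\mu_{Tj}$ are independent and uniform on $(-W_j,W_j)$. A coordinate of a standard Gaussian vector in $\mathbb R^3$, given that the vector has length $W_j$, has this same uniform law. Hence $(v_T\mid\mu_T)\sim N_d(\mu_T,I_d)$, and the last iteration is also a Gibbs sweep. A block therefore leaves $\pi$ invariant.

*Contraction.* Put $k=\Phi^{-1}\{u\Phi(\mu)\}<\mu$. Since $\phi/\Phi$ is decreasing,
$$
\frac{\partial k}{\partial\mu}=\frac{\phi(\mu)/\Phi(\mu)}{\phi(k)/\Phi(k)}\in(0,1].
$$
So $h(\cdot,u)$ is 1-Lipschitz for every $u$. Moreover, $\|R\|^2\le1+L$ and $C^{\top}C=I_d-(RR^{\top})^{-1}$, whence $\|C\|^2\le\rho$. Each map $v_{t-1}\mapsto\mu_t$ is thus $\rho$-Lipschitz, and $\|\mu_T-\mu^\circ\|\le\rho^T\|v_0\|$.

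*Coalescence.* After step 1, every input has become a point with $\psi(\theta)\ge\psi(\theta^*)$. As $\Lambda\le1$, this implies $\|\theta\|^2\le-4\log\psi(\theta^*)$. Consequently $\|\mu_T-\mu^\circ\|\le r$ for every input. By (6), a certified block is a constant map.

*Probability of certification.* For all $t$, $\Phi(t)\ge\phi(|t|+1)$, so $-\log\Phi(t)\le2+t^2$. Therefore
$$
E\{-4\log\psi(\theta^*)\}\le2d+4\sum_{i=1}^m(2+c_i^2+2\|b_i\|^2)\le K.
$$
Given $\mu^\circ$, $r$ and $W_j$, the $j$th equality in (6) fails with probability at most $r/W_j$. The variable $W_j$ is independent of $r$, and $E(1/W_j)=(2/\pi)^{1/2}<1$. Certification thus fails with probability at most
$$
d\,E(r)\le d\,e^{-T/(1+L)}\{(1+L)K\}^{1/2}\le1/2.
$$

*Exactness.* Certification depends on the block and not on its input. Let $\alpha$ be its probability, $\nu$ the law of the constant value of a certified block, and $\mathcal R$ the transition kernel of a block conditioned to be uncertified, taken arbitrary if $\alpha=1$. Invariance reads $\pi=\alpha\nu+(1-\alpha)\pi\mathcal R$. Iterating gives
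$$
\pi=\sum_{j\ge0}\alpha(1-\alpha)^j\,\nu\mathcal R^j.
$$
A reported value is the value of a certified block, passed through the uncertified blocks that follow it. There are $j$ of these with probability $\alpha(1-\alpha)^j$, so the reported value has law $\pi$. The gaps between certified blocks are independent and, given the gaps, distinct reported values are functions of disjoint sets of independent blocks. The reported values are therefore independent. ∎

**Proof of Lemma 2.** Let $Q$ be the Hessian of $q$ and, for $t>0$, put $G_t=tq-\sum_i\log s_i$ on $P$. This function is self-concordant. Its Hessian is nonsingular: otherwise some $v\ne0$ would satisfy $Qv=0$ and $v^{\top}\nabla s_i=0$ for all $i$, and $f$ would not be integrable along lines parallel to $v$.

At a point $x$, let $v=(\nabla^2G_t)^{-1}\nabla G_t$ and $\delta^2=v^{\top}(\nabla^2G_t)v$. For a self-concordant function, the damped Newton step $x\mapsto x-v/(1+\delta)$ stays in the domain and lowers the function by at least $\delta-\log(1+\delta)$ (Nesterov, 2004, Theorem 4.1.12). Starting from $x$, a point with $\delta\le1/2$ is therefore reached in $O\{1+G_t(x)-\inf G_t\}$ steps.

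At such a point, write $a_i=\nabla s_i/s_i(x)$ and $x^+=x-v$. Then $|a_i^{\top}v|\le\delta$ and $s_i(x^+)=s_i(x)(1-a_i^{\top}v)>0$. The Newton equation $(tQ+\sum_ia_ia_i^{\top})v=t\nabla q(x)-\sum_ia_i$ gives
$$
t\nabla q(x^+)=\sum_i(1+a_i^{\top}v)a_i=\sum_i\{1-(a_i^{\top}v)^2\}\frac{\nabla s_i}{s_i(x^+)}.
$$
Thus $x^+$ is a centre for $tq$, with explicit weights $w_i\in[3/4,1]$.

For any $x\in P$, put $u_i=s_i(x)/s_i(x^+)$. Convexity of $q$ gives
$$
G_{2t}(x)-G_{2t}(x^+)\ge\sum_i\{2w_i(u_i-1)-\log u_i\}\ge\sum_i(u_i-2-\log u_i)\ge-m.
$$
Hence a centre for $2tq$ is obtained from $x^+$ in $O(m)$ steps.

Start at $x_0$ with $t_0=2^{-\lceil\log_2J\rceil}$, and write $a=\|x-x_0\|$. By (8), $s_i(x)/s_i(x_0)\le1+a/r_0$, so
$$
G_{t_0}(x_0)-G_{t_0}(x)\le1-\frac{t_0a}{r_1}+m\log\Big(1+\frac a{r_0}\Big)\le1+m\log\Big(1+\frac{mr_1}{t_0r_0}\Big).
$$
The last step uses $1+a/r_0\le\{1+mr_1/(t_0r_0)\}\{1+t_0a/(mr_1)\}$. Since $1/t_0<2J$, this initial phase and the $\lceil\log_2J\rceil$ doublings take the stated number of steps. ∎

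**Proof of Proposition 2.** Write $\epsilon=N^{-2}$ and note that $N\ge3$. On $P$,
$$
S=m-\sum_iw_i+w^{\top}u\ \ge\ \tfrac12\sum_iu_i>0.\tag{10}
$$
In particular, $w^{\top}Ax>-m$ on $P$.

(a) The map $M(x)=\lambda(x)x$ satisfies $1+\epsilon w^{\top}AM(x)=(1-\epsilon m)\lambda(x)$. It is a diffeomorphism from $\{x:S(x)<N^2\}$ onto $\{x':1+\epsilon w^{\top}Ax'>0\}$, with inverse
$$
M^{-1}(x')=\frac{1-\epsilon m}{1+\epsilon w^{\top}Ax'}\,x'.\tag{11}
$$
By (10), its range contains $P$. Its Jacobian determinant is $\lambda^d(1+\lambda\epsilon w^{\top}Ax)=(1-\epsilon m)\lambda^{d+1}$. A change of variables proves (a), and also that $\int f_1=\int f$.

(b) Suppose that $f_1(x)>0$, so that $x'=M(x)\in P$. The scalar factor in (11) lies in $(0,1)$. Since $P$ is convex and contains the origin, $x\in P$ and $\lambda(x)>1$. Dropping the nonpositive terms $-(\lambda^2-1)x^{\top}Qx/2$ and $\log(1-\epsilon m)$, and using $\log\lambda\le\lambda-1$, gives
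$$
\log\frac{f_1(x)}{f(x)}\le(\lambda-1)(d+1-w^{\top}Ax)=\lambda\epsilon S(N-S).
$$
If $S\ge N$, the right-hand side is at most $\epsilon S(N-S)\le1/2-\epsilon S^2/2$. If $S<N$, then $\lambda\le3/2$, and it is at most $3\epsilon S(N-S)/2\le9/16-\epsilon S^2/2$.

By (10), $\|Ax\|^2=\sum_i(u_i-1)^2\le4S^2+m$. As $9/16+\epsilon m/8<1$, it follows that
$$
f_1(x)\le e\cdot\exp\{-q(x)-\epsilon\|Ax\|^2/8\}.
$$
On $P$, the product in the definition of $g$ is at least $\Phi(\tau)^m\ge1-me^{-\tau^2/2}/2=3/4$. Hence $f_1\le(4e/3)g\le4g$.

To bound $\int g$, let $Z_1,\ldots,Z_m$ be independent standard normals, and put $Z_*=\max_i|Z_i|$ and $\zeta=(1+Z_*/\tau)/N$. Then
$$
\prod_i\Phi(\tau+N\tau u_i)=\mathrm{pr}(Z_i<\tau+N\tau u_i\text{ for all }i)\le\mathrm{pr}(u_i>-\zeta\text{ for all }i)=\mathrm{pr}\{x\in(1+\zeta)P\}.
$$
For $x\in P$, (9) and (10) give $q\{(1+\zeta)x\}\ge q(x)-m\zeta$. Therefore
$$
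\int g\le E\int_{(1+\zeta)P}e^{-q}\le E\{(1+\zeta)^de^{m\zeta}\}\int f\le e\,E(e^{Z_*/\tau})\int f.
$$
Finally, $E(e^{\tau Z_*})\le2me^{\tau^2/2}=e^{\tau^2}$. Since $\tau>1$, Jensen's inequality yields $E(e^{Z_*/\tau})\le e$, which proves (b).

(c) The matrix $Q+A^{\top}A/(4N^2)$ is positive definite, by the argument at the start of the proof of Lemma 2. Write it as $R_0^{\top}R_0$, and put $\bar x=-(R_0^{\top}R_0)^{-1}A^{\top}w$. Substituting $x=\bar x+R_0^{-1}\theta$ puts $g$ in the form (5), with
$$
B=N\tau AR_0^{-1},\qquad c=\tau1_m+N\tau(1_m+A\bar x).
$$
Since $\|Ax\|^2\le4N^2\|R_0x\|^2$ for all $x$, we have $\|AR_0^{-1}\|^2\le4N^2$. Thus $\|B\|^2\le4N^4\tau^2=8N^4\log(2m)$. Also $\|A\bar x\|\le4N^2m^{1/2}$, which gives the bound on $\|c\|$. ∎

**Proof of Theorem 3.** By Propositions 1 and 2(c), the proposals are independent with density proportional to $g$. A block has $T=O(N^4\log^2N)$ and costs $O(Tmd+d^2)$, and each proposal needs a bounded expected number of blocks. By Proposition 2(b), step 2 is a valid rejection step for $f_1$, with acceptance probability
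$$\frac{\int f_1}{4\int g}\ge\frac1{4e^2}>\frac1{30}.$$
Proposition 2(a) gives the law of the output, and Wald's identity gives the expected cost. The set-up cost follows from Lemma 2. ∎

**Proof of Theorem 2.** (a) Write $\beta=\xi+\Omega^{1/2}\theta$, with $\Omega^{1/2}$ the lower Cholesky factor. Then (3) becomes (5) with $d=p$, $m=n$, $c=D\xi$ and $B=D\Omega^{1/2}$. Here $\|B\|^2=\|X\Omega X^{\top}\|\le L$ and $\|c\|=\|X\xi\|$, so $T=O\{(1+L)\log\chi\}$. Computing $R$ and $C$ costs $O(np^2+p^3)$, and a block costs $O(Tnp+p^2)$. Proposition 1 completes the proof.

(b) The law of $z$ in (4) has the form (7), with $d=m=n$, $P$ the positive orthant and $q(z)=(z-\mu)^{\top}\Sigma^{-1}(z-\mu)/2$, where $\mu=D\xi$. The eigenvalues of $\Sigma$ lie in $[1,1+L]$. Take $x_0=1_n$, $r_0=1$ and $r_1=(1+L)^{1/2}$, and write $a=\|1_n-\mu\|$. Then $q(x_0)\le a^2/2$ and
$$
q(z)\ge\frac{\|z-\mu\|^2}{2r_1^2}\ge\frac{\|z-\mu\|}{r_1}-\frac12\ge\frac{\|z-x_0\|}{r_1}-a-\frac12.
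$$
So (8) holds with $J=1+a^2$. Theorem 3 generates $z$ at an expected cost of $O\{n^6\log^2(2n)\}$, after a set-up cost of $O(n^4\log\chi)$. The Gaussian step in (4) costs $O(np+p^2)$ per draw, after $O(n^3+p^3)$ operations. ∎

**Proof of Corollary 1.** In (2), the vector $z=\lambda_0^{-1/2}(V_1+\gamma)$ is $N_m(\lambda_0^{-1/2}\gamma,\Gamma/\lambda_0)$ conditioned to be positive. The eigenvalues of $\Gamma/\lambda_0$ lie in $[1,m/\lambda_0]$. The proof of Theorem 2(b) therefore applies with $\mu=\lambda_0^{-1/2}\gamma$ and $1+L=m/\lambda_0$. ∎

**Proof of Corollary 2.** Write $\beta=\xi+\Omega^{1/2}\theta$, and let $\Lambda=\exp\{-\sum_i\ell_i(x_i^{\top}\beta)\}$ be the likelihood. Expectations below are under the prior.

If $\|\theta\|\le(1+L)^{-1/2}$, then $|x_i^{\top}(\beta-\xi)|\le1$ and $\ell_i(x_i^{\top}\beta)\le\bar\ell_i$ for all $i$. This ball contains the cube $[-\delta,\delta]^p$ with $\delta=\{p(1+L)\}^{-1/2}$, whose prior probability is at least $\{2\delta\phi(1)\}^p\ge(\delta/3)^p$. Hence $E(\Lambda)\ge e^{-H}$.

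Each $\ell_i$ is convex and strictly monotone, with range $(0,\infty)$. For $k=1,\ldots,k_*=\lceil nH\rceil$, let $\ell_{ik}$ be its tangent at the point where $\ell_i=k/n$. Put $\ell_{i0}=0$ and $\tilde\ell_i=\max_k\ell_{ik}$. Convexity gives $\tilde\ell_i\le\ell_i$. By monotonicity, $\ell_i(t)\ge k/n$ implies $\ell_{ik}(t)\ge k/n$, so $\tilde\ell_i\ge\min(\ell_i,H)-1/n$. The function $\tilde\Lambda=\exp\{-\sum_i\tilde\ell_i(x_i^{\top}\beta)\}$ therefore satisfies
$$
\Lambda\le\tilde\Lambda\le e(\Lambda+e^{-H}),\qquad E(\tilde\Lambda)\le2e\,E(\Lambda).
$$
A draw from the density proportional to $e^{-\|\theta\|^2/2}\tilde\Lambda$, accepted with probability $\Lambda/\tilde\Lambda$, is thus an exact posterior draw. The acceptance probability is at least $1/(2e)$.

This proposal is the $\theta$-marginal of (7) for $x=(\theta,z)\in\mathbb R^{p+n}$, with
$$
q(x)=\|\theta\|^2/2+\sum_iz_i,\qquad P=\{x:z_i>\ell_{ik}(x_i^{\top}\beta),\ 1\le i\le n,\ 0\le k\le k_*\}.
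$$
There are $n(k_*+1)$ constraints. Let $x_0$ have $\theta=0$ and $z_i=\bar\ell_i+2$. The ball of radius $r_0=(1+L)^{-1/2}$ about $x_0$ lies in $P$, since there $z_i\ge\bar\ell_i+1$ and $\ell_{ik}(x_i^{\top}\beta)\le\bar\ell_i$.

On $P$ all $z_i$ are positive, so $q(x)\ge\|x\|-1/2$. Also $\|x_0\|\le q(x_0)\le H+2n$. Thus (8) holds with $r_1=1$ and $J=2H+4n+1$. As $\log(1/r_0)\le H$, Theorem 3 gives the polynomial bound. When $\xi=0$, each $\bar\ell_i$ is bounded by a constant depending only on $F$, which proves the last claim. ∎
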